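\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\NS}{\operatorname{NS}_{\bbQ}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Newton--Okounkov bodies and intersection forms on surfaces}
\author{Claude}
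\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which polygons occur as Newton--Okounkov bodies of a given ample divisor on a given surface $S$, and show that the problem is governed by the arithmetic of the intersection form.

To each polygon we attach a rational quadratic space, which embeds in $\NS(S)$ if the polygon occurs. For the width functions of sufficiently steep rational polygons, taken up to stretching, we prove that this is the only obstruction, so that they obey a Hasse principle. It follows that a single polygon determines $\NS(S)$ up to isometry, and that the largest number of vertices of a polygon shared by two polarized surfaces of equal volume is $2w+2$, where $w$ is the Witt index of the difference of their intersection forms.
\end{abstract}

\maketitle

\section{Introduction}

Newton--Okounkov bodies, which originate in work of Okounkov \cite{Ok} and were developed by Kaveh--Khovanskii \cite{KK} and Lazarsfeld--Musta\c{t}\u{a} \cite{LM}, record the asymptotic vanishing orders of the sections of a divisor along a flag. When each body is labelled by its flag, the collection determines the numerical class of the divisor \cite{Jow}. It is much less clear which convex sets belong to the collection, and what they remember once the labels are forgotten.

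Let $D$ be an ample divisor on a smooth projective surface $S$, and allow flags on all smooth birational models of $S$. The bodies of $D$ are polygons, by K\"uronya, Lozovanu and Maclean \cite{KLM}, who also studied which polygons arise when the surface is allowed to vary. For a fixed surface, apart from explicit computations such as those for the plane in \cite{CFKLRS}, attention has centered on the number of vertices. Ro\'e and Szemberg \cite{RS} and Yu \cite{Yu} treated flags on $S$ itself. Moyano-Fern\'andez, Nickel and Ro\'e \cite{MNR} proved that no flag gives more than $2\rho(S)+2$ vertices, where $\rho(S)$ is the Picard number, and conjectured that this bound is always attained. That was recently confirmed in \cite{Pic}. Thus the polygons know the dimension of the rational N\'eron--Severi space $\NS(S)$.

We show that they know its quadratic form as well, and that conversely this form decides the existence of a large class of shapes. Write a Newton--Okounkov polygon as
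\[
\Delta=\{(t,y): 0\le t\le\mu,\ \alpha(t)\le y\le\beta(t)\}.
\]
We call its width $\ell=\beta-\alpha$ a \emph{profile of $D$}. If $E$ is the curve of the flag, then $\ell(t)=-\frac12\frac{d}{dt}\operatorname{vol}(D-tE)$, and for a general point of $E$ the polygon is the region under the graph of $\ell$. Let $\sigma_0>\dots>\sigma_k$ be the slopes of $\ell$. We write $\langle a_1,\dots,a_n\rangle$ for a diagonal form over $\bbQ$ and $\bbH=\langle1,-1\rangle$.

\begin{introtheorem}\label{A}
Every ample divisor on $S$ has a Newton--Okounkov polygon with $2\rho+2$ vertices, where $\rho=\rho(S)$. For every such polygon, $k=\rho$ and
\[
\NS(S)\perp\bbH\;\cong\;\langle\sigma_0,\ \sigma_1-\sigma_0,\ \dots,\ \sigma_\rho-\sigma_{\rho-1},\ -\sigma_\rho\rangle .
\]
In particular, this one polygon determines $\NS(S)$ up to isometry.
\end{introtheorem}

The first sentence is due to \cite{Pic}; here it will follow from Theorem \ref{C}.

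Our main result goes in the opposite direction. To any concave piecewise linear function $\ell\ge0$ on $[0,\mu]$ whose graph has rational vertices we attach a rational quadratic space $V(\ell)$ (Definition \ref{def:V}). When $\ell$ vanishes at both ends, $V(\ell)\perp\bbH$ is the diagonal form given by the jumps of $\ell'$, as above. We say that $\ell$ is \emph{$M$-steep} if
\[
\ell(0)=0\qquad\text{and}\qquad \sigma_{i-1}-\sigma_i\ge M\sigma_0\quad\text{for }i=1,\dots,k .
\]
The \emph{stretching} of $\ell$ by $q>0$ is $\ell_q(t)=\ell(t/q)/q$. It corresponds to the area preserving map $(t,y)\mapsto(qt,y/q)$.

\begin{introtheorem}\label{B}
Let $D$ be an ample divisor on a smooth projective surface $S$. There is a constant $M$ such that, for every $M$-steep function $\ell$ as above with $2\int\ell=D^2$, the following are equivalent.
\begin{enumerate}
\item $\ell_q$ is a profile of $D$ for some rational $q>0$.
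\item $\ell_q$ is a profile of $D$ for all sufficiently divisible integers $q$.
\item $V(\ell)$ embeds isometrically in $\NS(S)$.
\item $V(\ell)\otimes\bbQ_p$ embeds isometrically in $\NS(S)\otimes\bbQ_p$ for every prime $p$.
\end{enumerate}
They hold automatically if $\dim V(\ell)\le\rho(S)-3$. If $S$ has no negative curves, then $M$ depends only on $\rho(S)$.
\end{introtheorem}

So in the steep range neither the canonical class, nor the curves on $S$, nor the integral structure of the N\'eron--Severi group imposes any condition. Some steepness is necessary, and for $\rho(S)\le2$ and all curves ample we find the exact threshold (Corollary \ref{cor:rho2}).

The construction also controls the lower boundary of the polygon well enough to compare different surfaces. Recall that the Witt index of a quadratic space is the largest dimension of a totally isotropic subspace.

\begin{introtheorem}\label{C}
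Let $D$, $D'$ be ample divisors on smooth projective surfaces $S$, $S'$ with $D^2=D'^2$, and let $w$ be the Witt index of $\NS(S)\perp\NS(S')(-1)$. The largest number of vertices of a polygon which is a Newton--Okounkov body of both $D$ and $D'$ is exactly $2w+2$.
\end{introtheorem}

For $(S,D)=(S',D')$ one has $w=\rho(S)$, and we recover the bound of \cite{MNR} together with its sharpness.

The obstruction comes from the variation of Zariski decompositions, as in \cite{LM,KLM,RS,MNR}. The difficulty lies in existence: on a surface which may have no negative curves at all, a single valuation must create up to $\rho(S)$ of them, in prescribed rays. We build it by following one curve after another to very high order, in the manner of MacLane's key polynomials. The main point (Proposition \ref{pro:tail}) is that following one curve creates no unwanted obstruction to the ampleness of the next classes, right up to the bounds forced by the intersection numbers. We prove this by breaking the curve into many independent pieces, to which the moving curve argument of Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu} applies with negligible loss. We do not treat irrational $\mu$, nor, for $\rho(S)\ge3$, profiles which are not steep.

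Section \ref{sec:prelim} collects background, and Section \ref{sec:space} establishes the obstruction. Sections \ref{sec:tail} and \ref{sec:curves} construct the valuations. The three theorems are proved in Section \ref{sec:real}, and Section \ref{sec:ex} contains consequences and examples.

The ground field is $\bbC$. ``Sufficiently divisible'' means divisible by a suitable positive integer.

\section{Newton--Okounkov polygons and divisorial valuations}\label{sec:prelim}

We use the same symbol for a divisor and its pullbacks. Let $v$ be a divisorial valuation centered at a closed point of $S$. By Zariski's theory of complete ideals (see \cite[Appendix 5]{ZS} and \cite{Lip}), $v$ corresponds to a simple complete ideal $\mathfrak a$. Its blowup $\pi:Y_v\to S$ is a normal $\bbQ$-factorial projective surface with a single exceptional curve $E\cong\bbP^1$, and $v=\ord_E$. Every smooth model on which $E$ appears dominates $Y_v$. Writing $\mathfrak a\cO_{Y_v}=\cO(-Z_v)$, we have
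\[
Z_v=\kappa_vE,\qquad Z_v\cdot E=-1,\qquad Z_v^2=-\kappa_v
\]
for a positive integer $\kappa_v$. Moreover $\NS(Y_v)=\NS(S)\perp\bbQ E$, and the strict transform of a curve $G\subset S$ has class
\begin{equation}\label{eq:class}
\tilde G= G-\frac{v(G)}{\kappa_v}Z_v .
\end{equation}

\begin{notation}\label{not}
Let $X\to S$ be a smooth model and $X\supset E\supset\{p\}$ an admissible flag. Put $Y=Y_{\ord_E}$ if $E$ is exceptional and $Y=S$ otherwise, and keep the name $E$ for the image curve on $Y$. Let $\mu=\sup\{t:D-tE\text{ is big}\}$, and for $0\le t<\mu$ let
\[
D-tE=P_t+N_t
\]
be the Zariski decomposition on $Y$.
\end{notation}

The Zariski decomposition on $X$ has the same positive part. Its negative part is $N_t+tR$, where $R$ is a fixed effective $\bbQ$-divisor contracted by $X\to Y$. By \cite[Theorem 6.4]{LM}, the polygon of $D$ is given on $[0,\mu]$ by
\begin{equation}\label{eq:LM}
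\alpha(t)=\ord_p\big((N_t+tR)|_E\big),\qquad \ell(t)=P_t\cdot E .
\end{equation}
Its area is $D^2/2$. The coefficients of $N_t$ are convex, nondecreasing and piecewise linear in $t$, and $E$ is not a component of $N_t$; see \cite{BKS,KLM}. As $D$ is ample, $N_t=0$ for small $t$, and $\ell(0)=0$ exactly when $E$ is exceptional.

Let $o$ be a smooth point of a surface, $(\xi,\phi)$ local coordinates at $o$, and $C=\{\phi=0\}$. For $N\ge1$ let $v_{C,N}$ be the monomial valuation with $v_{C,N}(\xi)=1$ and $v_{C,N}(\phi)=N$. It is the order along the last exceptional curve of the $N$ successive blowups which follow $C$ from $o$. Write $I_o$ for the intersection multiplicity at $o$. The exceptional curve of the weighted blowup has self-intersection $-1/N$, so for any germs of curves $G,G'$
\begin{equation}\label{eq:bezout}
I_o(G,G')\ge v_{C,N}(G)\,v_{C,N}(G')/N .
\end{equation}
Equality holds for $G'=\{\phi+u\xi^N=0\}$ with $u\in\bbC$ general. Hence
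\begin{equation}\label{eq:branches}
v_{C,N}(G)=\sum_{\text{branches of }G}\min\{\ord\phi,\ N\ord\xi\}.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $o\in E$ be a smooth point of $Y_v$, let $C$ be smooth at $o$ with $I_o(C,E)=e$, and let $N>e$. Regard $v'=v_{C,N}$ as a valuation on $S$. Then $\kappa_{v'}=e^2\kappa_v+N$, and $v'(G)=e\,v(G)+v_{C,N}(\tilde G)$ for every curve $G\subset S$.
\end{lemma}

\begin{proof}
Resolve $Y_v$ and perform the $N$ blowups, with total exceptional divisors $F_1,\dots,F_N$. The curve $E$ passes through exactly the first $e$ centers. So $eZ_v+F_1+\dots+F_N$ has degree $-1$ on the last exceptional curve and $0$ on all other curves exceptional over $S$. It is therefore $Z_{v'}$, and its square gives $\kappa_{v'}$. The second formula holds because $v_{C,N}(E)=e$.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $H$ be an ample $\bbQ$-divisor on $Y_v$ and $o\in E$ a smooth point of $Y_v$. For sufficiently divisible $b$, every nonzero section of $bH|_E$ extends to $Y_v$. If it vanishes at $o$, a general extension defines an integral curve which is smooth at $o$.
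\end{lemma}

\begin{proof}
We may assume that $H^1(\cI_E(bH))=0$, and that $\cI_E(bH)$ is globally generated and its sections embed $Y_v\setminus E$. The first condition gives the extension, and the second gives smoothness at $o$. The linear system spanned by all extensions has finite base locus and two-dimensional image, so its general member is integral by Bertini's theorem.
\end{proof}

\section{The quadratic space of a polygon}\label{sec:space}

By a \emph{profile} we mean a nonzero concave piecewise linear function $\ell:[0,\mu]\to\bbR_{\ge0}$ such that $\ell(0)$, $\int\ell$, the breakpoints $0<t_1<\dots<t_k<\mu$ and the slopes $\sigma_0>\dots>\sigma_k$ are rational. It is \emph{rational} if also $\mu\in\bbQ$. We put $s_i=\sigma_{i-1}-\sigma_i$ and $x_+=\max\{x,0\}$.

\begin{definition}\label{def:V}
Give the $\bbQ$-vector space with basis $\mathbf d,\mathbf e,n_1,\dots,n_k$ the symmetric bilinear form
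\begin{equation}\label{eq:gram}
\begin{gathered}
\mathbf d^2=2\textstyle\int\ell,\qquad \mathbf d\cdot\mathbf e=\ell(0),\qquad \mathbf e^2=-\sigma_0,\\
\mathbf d\cdot n_i=t_is_i,\qquad \mathbf e\cdot n_i=s_i,\qquad n_i\cdot n_j=-\delta_{ij}s_i,
\end{gathered}
\end{equation}
and let $U(\ell)$ be its quotient by the radical. We set $V(\ell)=U(\ell)$ if $\ell(0)>0$, and $V(\ell)=\mathbf e^\perp\subset U(\ell)$ if $\ell(0)=0$.
\end{definition}

In both cases $\mathbf d\in V(\ell)$. Stretching by a rational number only rescales $\mathbf e$ and the $n_i$, so it does not change $V(\ell)$. The vectors
\[
\mathbf p_t=\mathbf d-t\mathbf e-\sum_i(t-t_i)_+\,n_i
\]
satisfy
\begin{equation}\label{eq:pt}
\mathbf p_t\cdot\mathbf e=\ell(t),\qquad \mathbf p_t\cdot n_i=s_i(t_i-t)_+,\qquad \mathbf p_t^2=2\int_t^\mu\ell .
\end{equation}
The first two identities are immediate, and the third follows from them by differentiating.

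\begin{lemma}\label{lem:dim}
Let $\varepsilon\in\{0,1,2\}$ be the number of endpoints of $[0,\mu]$ at which $\ell\ne0$. Then $V(\ell)$ has dimension $k+\varepsilon$ and signature $(1,k+\varepsilon-1)$. If $\ell(\mu)=0$ then $\mathbf p_\mu=0$. If $\varepsilon=0$ then
\[
V(\ell)\perp\bbH\cong\langle\sigma_0,-s_1,\dots,-s_k,-\sigma_k\rangle .
\]
\end{lemma}

\begin{proof}
The orthogonal complement of the $n_i$ in $U(\ell)_\bbR$ is spanned by $\mathbf p_\mu$ and $\mathbf e'=\mathbf e+\sum n_i$, and
\[
\mathbf p_\mu^2=0,\qquad \mathbf p_\mu\cdot\mathbf e'=\ell(\mu),\qquad \mathbf e'^2=-\sigma_k .
\]
If $\ell(\mu)>0$ this is a hyperbolic plane. If $\ell(\mu)=0$, then $\mathbf p_\mu$ lies in the radical and $\sigma_k<0$, so $U(\ell)\cong\langle-s_1,\dots,-s_k,-\sigma_k\rangle$. Finally, if $\ell(0)=0$ then $\sigma_0>0$ and $U(\ell)=V(\ell)\perp\langle-\sigma_0\rangle$. All the claims follow, since $\langle\sigma_0,-\sigma_0\rangle\cong\bbH$.
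\end{proof}

\begin{proposition}\label{pro:obstruction}
Let $\Delta$ be a Newton--Okounkov polygon of $D$, with width $\ell$. Then $\ell$ is a profile, $V(\ell)$ embeds isometrically in $\NS(S)$, and $\Delta$ has at most $2k+\varepsilon+2\le 2\dim V(\ell)+2$ vertices.
\end{proposition}

\begin{proof}
Use Notation \ref{not}. Let $0<t_1<\dots<t_k<\mu$ be the values at which the support of $N_t$ grows. Let $W_i\subset\NS(Y)$ be the negative definite space spanned by the components of $N_t$ for $t$ slightly larger than $t_i$, and put $W_0=0$. Let $E_i$ be the orthogonal projection of $E$ to $W_i^\perp$. From $t_i$ to the next value, $P_t$ is the projection of $D-tE$ to $W_i^\perp$, so its derivative is $-E_i$. By continuity,
\[
P_t=D-tE-\sum_i(t-t_i)_+\,n_i,\qquad\text{where } n_i=E_i-E_{i-1}\in W_i\cap W_{i-1}^\perp .
\]
The $n_i$ are rational and pairwise orthogonal. They are nonzero because the support grows at $t_i$. Put $s_i=-n_i^2>0$. From $E=E_k-\sum n_j$ we get $E\cdot n_i=s_i$, and then $P_{t_i}\cdot n_i=0$ gives $D\cdot n_i=t_is_i$. Therefore
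\[
\ell(t)=D\cdot E-tE^2-\sum_is_i(t-t_i)_+ .
\]
So $\ell$ is a profile with breakpoints $t_i$, and the Gram matrix of $D,E,n_1,\dots,n_k$ is \eqref{eq:gram}. Their span contains $D$, so it is nondegenerate by the Index Theorem. It is thus isometric to $U(\ell)$, and $V(\ell)$ corresponds to a subspace of $\NS(S)$.

By \eqref{eq:LM}, $\alpha$ and $\beta$ are linear away from the $t_i$. Hence there are at most $2k$ vertices with $0<t<\mu$, and $2+\varepsilon$ others.
\end{proof}

\section{Valuations with high contact along a curve}\label{sec:tail}

In this section $Y=Y_v$, with exceptional curve $E$, and $o\in E$ is a smooth point of $Y$.

\begin{proposition}\label{pro:tail}
Let $H_0,\dots,H_r$ be ample $\bbQ$-divisors on $Y$, all of the same degree $h$ on $E$, and let $\gamma>0$ be a rational number with
\[
H_j^2>\gamma,\qquad H_j\cdot H_0>\gamma\qquad(j=1,\dots,r).
\]
For all sufficiently divisible $b$ there is an integral curve $C\in|bH_0|$, smooth at $o$ and with $C|_E=bh\cdot o$, such that for $N=b^2\gamma$
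\[
v_{C,N}(G)<bH_j\cdot G
\]
for every integral curve $G\ne E$ on $Y$ and every $j=1,\dots,r$.
\end{proposition}

Nothing is assumed about $H_0^2$. The case of interest is $H_0^2<\gamma$, in which $C$ becomes negative.

\begin{proof}
Throughout, $H$ stands for any one of $H_1,\dots,H_r$. Fix $d\ge2$ so large that $H-H_0/d$ is ample with square greater than $\gamma$. Put
\[
b=dc,\qquad e'=ch,\qquad e=de'=bh,\qquad n=N/d+e .
\]
We take $c$ so divisible that these are integers, that the conditions in the proof of Lemma \ref{lem:bertini} hold for $cH_0$ and $bH_0$, and that
\begin{equation}\label{eq:large}
L:=bH-cH_0-dE\ \text{ is ample},\qquad L^2>dn,\qquad bH\cdot cH_0>n+e .
\end{equation}
This is possible because $dn=b^2\gamma+O(b)$.

Choose local parameters $(\xi,\zeta)$ at $o$ with $E=\{\zeta=0\}$, a trivialization of $cH_0$ near $o$, and a section $\phi_0$ of $cH_0$ cutting out $e'\cdot o$ on $E$. Let $k_0\subset\bbC$ be a countable algebraically closed field over which all these data, and a set of divisors spanning $\NS(Y)$, are defined. Automorphisms of $\bbC$ over $k_0$ act on the curves of $Y$ and preserve their numerical classes. Choose
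\[
\phi_1,\dots,\phi_d\in\phi_0+H^0(\cI_E(cH_0)),\qquad \psi\in H^0(\cI_E(bH_0)),
\]
so that all their coordinates, in bases defined over $k_0$, are algebraically independent over $k_0$. Near $o$ the integral curve $B_i=\{\phi_i=0\}$ has the form $\zeta=a_i\xi^{e'}+\cdots$. Here $a_i$ is transcendental over the field generated over $k_0$ by the coordinates of the $\phi_j$ with $j\ne i$.

Put $\Phi=\phi_1\cdots\phi_d$. For an effective divisor $G$ let $J(G)=I_o(G,\Phi+u\xi^{n+e})$ for general $u\in\bbC$, that is,
\[
J(G)=\sum_{\text{branches of }G\text{ at }o}\min\{\ord\Phi,\ (n+e)\ord\xi\}.
\]
This is additive in $G$, and $J(E)=e=bH\cdot E$.

\smallskip
\emph{Step 1. For every integral curve $G\ne E$ we have $J(G)<bH\cdot G$.}

For $G=B_i$ we have $J(G)=n+e$, and \eqref{eq:large} applies. Assume that $G$ is none of the $B_i$. Perform the $e'$ blowups which follow $E$ from $o$. The last exceptional curve $F$ has affine coordinate $\zeta/\xi^{e'}$, and the strict transform $\tilde B_i$ meets it transversally at the point $o_i$ with coordinate $a_i$. The functions $\xi$ and $\phi_i/\xi^{e'}$ are local coordinates at $o_i$. Put $w_i=v_{\tilde B_i,n}(\tilde G)$, computed at $o_i$.

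If the lift of a branch of $G$ misses $o_i$, then $\ord\phi_i=\min\{\ord\zeta,e'\ord\xi\}\le\ord\zeta$ on that branch. If the lift passes through $o_i$, then $\ord\zeta=e'\ord\xi$, and the branch contributes
\[
d\ord\zeta+\min\{\ord(\phi_i/\xi^{e'}),\ n\ord\xi\}
\]
to $J(G)$. Summing over the branches and using \eqref{eq:branches},
\begin{equation}\label{eq:J}
J(G)\le d\,E\cdot G+w_1+\dots+w_d .
\end{equation}
If all $w_i$ vanish we are done, since $bH-dE$ is ample. So assume, say, that $w_1>0$. By \eqref{eq:bezout},
\[
w_1\le B_1\cdot G=cH_0\cdot G .
\]
The set $\tilde G\cap F$ is finite. Hence there is an automorphism of $\bbC$ over $k_0$ which fixes $\phi_2,\dots,\phi_d$ and moves $o_1$ off $\tilde G$. It takes $G$ to a \emph{different} integral curve $G'$, with the same numerical class and the same values $w_2,\dots,w_d$. Applying \eqref{eq:bezout} at $o_2,\dots,o_d$ gives
\[
G^2=G\cdot G'\ge(w_2^2+\dots+w_d^2)/n .
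\]
By the Cauchy--Schwarz inequality, the Index Theorem and \eqref{eq:large},
\[
w_2+\dots+w_d\le\sqrt{dn\,G^2}<L\cdot G .
\]
Inserting the two estimates in \eqref{eq:J} proves Step 1.

\smallskip
For $\tau\in\bbC^*$ put $\Phi_\tau=\Phi+\tau\psi$ and $C_\tau=\{\Phi_\tau=0\}$. Then $(\xi,\Phi_\tau)$ are local coordinates at $o$, and $C_\tau|_E=e\cdot o$. The ideal $\mathfrak b_\tau=(\Phi_\tau,\xi^N)\subset\cO_{Y,o}$ has colength $N$. Let $\mathfrak b_0$ be its limit for $\tau\to0$, taken in the Grassmannian of $\cO_{Y,o}/\mathfrak m_o^N$. It is an ideal of colength $N$ which contains $\Phi$.

\smallskip
\emph{Step 2. We have $\xi^{n+e}\in\mathfrak b_0$.}

Let $\nu_i$ be the order of $\mathfrak b_0$ on $B_i$. Any permutation of the $\phi_i$ is induced by an automorphism of $\bbC$ over $k_0$ fixing $\psi$. Such an automorphism fixes $\Phi$, hence also $\mathfrak b_0$. So all the $\nu_i$ have a common value $\nu$.

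Let $A=\cO_{Y,o}/(\Phi)$ and let $\bar A$ be its normalization. The $d$ branches are smooth and meet pairwise with multiplicity $e'$. Hence $\dim\bar A/A=\binom d2e'\le de$, and the conductor has order $(d-1)e'\le e$ on each branch. It follows that
\[
d\nu=\dim\bar A/\mathfrak b_0\bar A\le\dim\bar A/\mathfrak b_0A\le de+N,
\]
so $\nu\le n$. Thus $\xi^n\in\mathfrak b_0\bar A$. Multiplying by $\xi^e$, which lies in the conductor, we get $\xi^{n+e}\in\mathfrak b_0A$. As $\Phi\in\mathfrak b_0$, this proves Step 2.

\smallskip
\emph{Step 3. The curve $C=C_\tau$ works for all but countably many $\tau$.}

By Step 2 there is $\chi_\tau\in\cO_{Y,o}[\tau]$ with $\chi_\tau\in\mathfrak b_\tau$ for all $\tau$ and $\chi_0=\xi^{n+e}$. Let $X\to Y$ be a resolution which is an isomorphism near $o$. Fix a numerical class $\Gamma$ on $X$ with $D\cdot\Gamma>0$. Consider the set $T_\Gamma$ of those $\tau\in\bbC$ for which some effective divisor $G$ of class $\Gamma$ satisfies
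\[
I_o(G,\Phi_\tau+u\chi_\tau)\ge bH\cdot\Gamma\qquad\text{for all }u\in\bbC .
\]
Intersection multiplicities are upper semicontinuous, and the effective divisors of class $\Gamma$ form a projective scheme. So $T_\Gamma$ is Zariski closed.

Every such $G$ has a component which is not exceptional over $S$. By Step 1 and the equality $J(E)=bH\cdot E$, we get $J(G)<bH\cdot G$. Hence $0\notin T_\Gamma$, and $T_\Gamma$ is finite.

Take $\tau\ne0$ outside the countably many sets $T_\Gamma$, for all choices of $H$, and such that $C_\tau$ is integral. The last condition holds for very general $\tau$ by Lemma \ref{lem:bertini} and the choice of $\psi$. Every element of $\mathfrak b_\tau$ has $v_{C_\tau,N}$-value at least $N$. So for an integral curve $G\ne E$ and a suitable $u$, \eqref{eq:bezout} gives
\[
v_{C_\tau,N}(G)\le I_o(G,\Phi_\tau+u\chi_\tau)<bH\cdot G. \qedhere
\]
\end{proof}

\section{Infinitesimal flags with prescribed curves}\label{sec:curves}

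\begin{proposition}\label{pro:curves}
Let $A_1,\dots,A_m$ be ample $\bbQ$-divisors on $S$, and let $E_0$ be the exceptional curve of the blowup of a point. Let $r_0$ be a positive integer such that all $A_j-E_0/r_0$ are ample. Let
\[
r_0^{-2}=\lambda_0<\lambda_1<\dots<\lambda_m<\lambda
\]
be rational numbers with $A_j^2>\lambda_{j-1}$ for all $j$, and $A_i\cdot A_j>\lambda_i$ for $i<j$. Put $\omega=(\lambda_m-\lambda_{m-1})/(\lambda-\lambda_{m-1})$.

For all sufficiently divisible $q$ there are a divisorial valuation $v$ and integral curves $C_1,\dots,C_m$ on $Y_v$ with the following properties, where $z=qE$.
\begin{enumerate}
\item $z^2=-\lambda$.
\item The class of $C_j$ is a positive multiple of $A_j/\lambda_j-z/\lambda$.
\item $C_m\cdot E=\lambda_m/(\omega\lambda)>1$. There is a point $p\in E$, smooth on $Y_v$, at which $C_m$ meets $E$ transversally and through which no other $C_j$ passes.
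\end{enumerate}
\end{proposition}

\begin{proof}
Put $\lambda'_j=\lambda_j$ and $\omega_j=1$ for $j<m$, and put $\lambda'_m=\lambda$ and $\omega_m=\omega$. We construct valuations $v_0,\dots,v_m$, numbers $r_j,b_j>0$ and integral curves $G_j\in|b_jA_j|$ on $S$. With $z_j=Z_{v_j}/r_j$ and $w_j=v_j/r_j$, they will satisfy:
\begin{enumerate}
\item[(a)] $z_j^2=-\lambda'_j$;
\item[(b)] $w_j(G_i)=b_i\lambda_i$ for $1\le i\le j$;
\item[(c)] $A_i-z_j$ is ample on $Y_{v_j}$ for $i>j$.
\end{enumerate}
Start with $v_0=\ord_{E_0}$.

Given $v_{j-1}$, with exceptional curve $E_{j-1}$, choose a point $o\in E_{j-1}$ which is smooth on $Y_{v_{j-1}}$ and lies on none of $\tilde G_1,\dots,\tilde G_{j-1}$. The ample class $H_0=A_j-z_{j-1}$ has degree $1/r_{j-1}$ on $E_{j-1}$. For $b_j$ sufficiently divisible put
\[
r_j=\omega_jb_j,\qquad e=r_j/r_{j-1},\qquad N=r_j^2(\lambda'_j-\lambda_{j-1})>e .
\]
We choose an integral curve $C\in|b_jH_0|$, smooth at $o$, with $I_o(C,E_{j-1})=e$. For $j=m$ we use Lemma \ref{lem:bertini}. For $j<m$ we use Proposition \ref{pro:tail}, with $\gamma=\lambda_j-\lambda_{j-1}$ and the classes $A_i-z_{j-1}$ for $i>j$. Its hypotheses amount to $A_i^2>\lambda_j$ and $A_i\cdot A_j>\lambda_j$, which hold.

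Set $v_j=v_{C,N}$ and $G_j=\pi_*C$. Lemma \ref{lem:extend} gives $\kappa_{v_j}=r_j^2\lambda'_j$, which is (a). It also gives
\[
w_j(G)=w_{j-1}(G)+v_{C,N}(\tilde G)/r_j
\]
for every curve $G\subset S$. So $w_j(G_i)=w_{j-1}(G_i)$ for $i<j$. Since $w_{j-1}(G_j)=z_{j-1}\cdot C=b_j\lambda_{j-1}$,
\[
w_j(G_j)=b_j\lambda_{j-1}+\omega_jb_j(\lambda'_j-\lambda_{j-1})=b_j\lambda_j .
\]
This proves (b). For (c), let $j<i\le m$, so that $r_j=b_j$. The degree of $A_i-z_j$ on the strict transform of an integral curve $G\subset S$ is
\[
A_i\cdot G-w_j(G)=(A_i-z_{j-1})\cdot\tilde G-v_{C,N}(\tilde G)/b_j>0 .
\]
Its degree on $E_j$ and its square $A_i^2-\lambda_j$ are also positive, so it is ample by the Nakai--Moishezon criterion.

Take $v=v_m$, and let $C_j$ be the strict transform of $G_j$. Then $z_m=qE$ with $q=r_m\lambda=\omega\lambda b_m$. Every sufficiently divisible $q$ arises in this way, since $b_m$ was chosen last. Statements (1) and (2) follow from (a), (b) and \eqref{eq:class}. Next,
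\[
C_m\cdot E=b_m\lambda_m/q=\lambda_m/(\omega\lambda),
\]
which exceeds $1$ because $\lambda_m=\omega\lambda+(1-\omega)\lambda_{m-1}$. Finally, take for $p$ the point where the branch of $C$ at $o$ meets the last exceptional curve of the $N$ blowups in the last step. It lies on no other exceptional curve and on no earlier $C_j$.
\end{proof}

\section{Realization of steep profiles}\label{sec:real}

Let $\ell$ be a rational profile with $\ell(0)=0$ and $2\int\ell=D^2$, and assume that $V(\ell)$ embeds in $\NS(S)$. By Witt's extension theorem we may assume that $\mathbf d$ is mapped to $D$. Put $m=\dim V(\ell)$, and for $i\le k$ define
\[
f_i=\frac{n_i}{s_i}+\frac{\mathbf e}{\sigma_0},\qquad \eta_i=\frac{\sigma_0}{s_i} .
\]
If $\ell(\mu)=0$ then $m=k$. Otherwise $m=k+1$, and we also put
\[
f_m=\frac{\mathbf p_\mu}{\ell(\mu)}+\frac{\mathbf e}{\sigma_0},\qquad \eta_m=0,\qquad t_m=\mu .
\]
By \eqref{eq:gram} and \eqref{eq:pt}, the $f_i$ lie in $V(\ell)\subset\NS(S)$, and
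\begin{equation}\label{eq:f}
\sigma_0\,f_i\cdot f_j=1-\delta_{ij}\eta_i,\qquad D\cdot f_i=t_i,\qquad \mathbf p_t\cdot\Big(f_i-\frac{\mathbf e}{\sigma_0}\Big)=(t_i-t)_+ .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $c_{ji}$, for $i<j$, be positive rational numbers, and put
\[
g_j=f_j+\sum_{i<j}c_{ji}(f_j-f_i).
\]
Let $\prec$ be a total order on $\{1,\dots,m\}$, and let $x_1,\dots,x_m$ be positive rational numbers which decrease strictly along $\prec$. Assume that
\begin{enumerate}
\item[(i)] every $g_j$ is ample;
\item[(ii)] $\sigma_0\,g_i\cdot g_j>1+x_j$ whenever $i\prec j$;
\item[(iii)] $(1+x_i)\,\sigma_0\,g_j^2>(1+x_j)^2$ whenever $j$ immediately follows $i$ in the order $\prec$.
\end{enumerate}
Then $\ell_q$ is a profile of $D$ for all sufficiently divisible $q$.

If moreover $\ell(\mu)=0$ and $1$ is last for $\prec$, then $\ell_q$ is the width of a Newton--Okounkov polygon of $D$ with $2m+2$ vertices. This polygon depends only on $\ell$, $q$, the $c_{ji}$, the $x_j$ and the choice of a sufficiently large integer $r_0$.
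\end{lemma}

\begin{proof}
Put $\lambda=\sigma_0$, $\lambda_j=\sigma_0/(1+x_j)$ and $A_j=\lambda_jg_j$. Listed in the order $\prec$, these satisfy the hypotheses of Proposition \ref{pro:curves} for all large $r_0$. We obtain $Y=Y_v$, and we embed $U(\ell)$ in $\NS(Y)$ by sending $\mathbf e$ to $z=qE$. For each $j$ there is an integral curve $C_j$ whose class is a positive multiple of $\Gamma_j=g_j-z/\sigma_0$.

Solving the triangular system which defines the $g_j$, we find $f_i=\sum_{j\le i}\theta_{ij}g_j$ with $\theta_{ij}>0$ and $\sum_j\theta_{ij}=1$. Hence
\[
f_i-z/\sigma_0=\sum_{j\le i}\theta_{ij}\Gamma_j .
\]
So each $n_i$ is a positive combination of $C_1,\dots,C_i$, and $\mathbf p_\mu$ is a nonnegative combination of $C_1,\dots,C_m$. We claim that for $0\le t<\mu$
\[
D-tz=\mathbf p_t+\sum_{i\le k}(t-t_i)_+\,n_i
\]
is the Zariski decomposition. Indeed, by \eqref{eq:f},
\[
\mathbf p_t\cdot\Gamma_j=(t_j-t)_++\sum_{i<j}c_{ji}\big((t_j-t)_+-(t_i-t)_+\big).
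\]
This is nonnegative, and it vanishes for $t\ge t_j$. Furthermore
\[
\mathbf p_t=\Big(1-\frac t\mu\Big)D+\frac t\mu\,\mathbf p_\mu+\sum_{i\le k}\Big(\frac t\mu(\mu-t_i)-(t-t_i)_+\Big)n_i
\]
is the sum of a nef class and a nonnegative combination of the $C_j$. So $\mathbf p_t$ is nef. It has positive square and is orthogonal to the components of the proposed negative part, which are therefore negative definite. This proves the claim. Since $\mathbf p_t\cdot z=\ell(t)$, $\mathbf p_\mu^2=0$ and $E=z/q$, the profile of $D$ along $E$ is $\ell_q$.

Now suppose that $\ell(\mu)=0$ and that $1$ is last. Then part (3) of Proposition \ref{pro:curves} concerns $C_1$, and we use its point $p$ for the flag. As $\Gamma_1\cdot z=1$, we have $\Gamma_1=C_1/(q\,C_1\cdot E)$. By \eqref{eq:LM},
\[
\alpha(t)=\sum_{i=1}^m\frac{\theta_{i1}}{C_1\cdot E}\,\frac{s_i}{q^2}\,(t-qt_i)_+ .
\]
The slope of $\ell_q$ drops by $s_i/q^2$ at $qt_i$, and $0<\theta_{i1}/(C_1\cdot E)<1$. So both $\alpha$ and $\beta=\alpha+\ell_q$ break at every $qt_i$, and there are $2m+2$ vertices. The numbers $\theta_{i1}$ and $C_1\cdot E$ depend only on the listed data.
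\end{proof}

The ratios of the $\eta_i$ are not controlled by steepness. The next lemma finds the $c_{ji}$ and the order uniformly in these ratios.

\begin{lemma}\label{lem:simplex}
For each $m$ there is a constant $K$ with the following property. Let $u_1,\dots,u_m$ be an orthogonal basis of a Euclidean space, with $\eta_i=\|u_i\|^2$ rational. Then there are rational numbers $0<c_{ji}\le K$ and a total order $\prec$ such that the vectors $y_j=u_j+\sum_{i<j}c_{ji}(u_j-u_i)$ satisfy, for all $i\ne j$,
\[
\langle y_i,y_j\rangle<0,\qquad\text{and}\qquad -\langle y_i,y_j\rangle>3^m\|y_l\|^2\ \text{ if } i\prec l\text{ and }j\prec l .
\]
If $\max\eta_i\le2\min\eta_i$, the index $1$ can be taken to be last.
\end{lemma}

\begin{proof}
Given positive integers $L_1,\dots,L_m$, define the $c_{ji}>0$ recursively by
\[
\Big(1+\sum_{l<i}c_{il}\Big)c_{ji}\eta_i=L_j\min\{\eta_i,\eta_j\}+\sum_{l<i}c_{jl}c_{il}\eta_l\qquad(i<j).
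\]
This says exactly that $\langle y_i,y_j\rangle=-L_j\min\{\eta_i,\eta_j\}$. Note that
\[
\min\{\eta_j,\eta_l\}\min\{\eta_i,\eta_l\}\le\eta_l\min\{\eta_i,\eta_j\}.
\]
Induction on $j$, and then on $i$, therefore gives constants $K_j$, depending only on $L_1,\dots,L_j$, such that
\[
c_{ji}\eta_i\le K_j\min\{\eta_i,\eta_j\},\qquad \|y_j\|^2\le K_j\eta_j .
\]

For $R\ge2$ choose the $L_j$ successively, in terms of $R$ and $m$ alone, so that $L_j>3^mRK_l$ for all $l<j$. Then choose $R^+\ge R^2$ larger than all $3^mK_l$. Put $R_0=2$ and $R_{a+1}=R_a^+$. There are fewer than $m^2$ ratios $\eta_i/\eta_j>1$, so for some $a\le m^2$ none of them lies in $(R_a,R_{a+1}]$. Take the least such $a$, and use the $L_j$ attached to $R=R_a$. The $c_{ji}$ are then bounded in terms of $m$.

Call $i$ and $j$ equivalent if $R^{-1}\le\eta_i/\eta_j\le R$. This is an equivalence relation since $R^+\ge R^2$. Order the classes by decreasing size of $\eta$, and order each class by decreasing index. If $\max\eta_i\le2\min\eta_i$ there is only one class, so $1$ is last.

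Let $i<j$ both precede $l$. Then $\eta_l\le R\min\{\eta_i,\eta_j\}$. If $l<j$, the required inequality follows from $L_j>3^mRK_l$. If $l>j$, then $l$ lies in a later class than both $i$ and $j$. So $\eta_l<\min\{\eta_i,\eta_j\}/R^+$, and the inequality follows from $R^+>3^mK_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{pro:obstruction}. Condition (4) forces $\dim V(\ell)\le\rho(S)$, and then an embedding over $\bbR$ exists by Lemma \ref{lem:dim}. So (3) and (4) are equivalent by the Hasse--Minkowski theorem \cite[66:3]{OM}. Over $\bbQ_p$, a nondegenerate quadratic space embeds in every nondegenerate space whose dimension is larger by at least $3$ \cite[63:21]{OM}.

It remains to show that (3) implies (2) for a large integer $M$. If $\ell$ is $M$-steep, then $\eta_i\le1/M$ for all $i$. Apply Lemma \ref{lem:simplex} to the $\eta_i$, replacing $\eta_m$ by $1/M$ if it is zero, and define the $g_j$ with the resulting coefficients. The coefficients of each $g_j$ add up to $1$, and $f_m$ appears only in $g_m$. So \eqref{eq:f} gives
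\[
\sigma_0\,g_i\cdot g_j=1-\langle y_i,y_j\rangle\quad(i\ne j),\qquad \sigma_0\,g_j^2\ge1-\|y_j\|^2 .
\]
Give the last index a small rational value $x_j=x$ with $0<x\le1/M$, and put $x_i=3x_j+3\|y_j\|^2$ when $j$ immediately follows $i$. Then
\[
x_j\le3^mx+3^m\max_{l\succ j}\|y_l\|^2 ,
\]
where an empty maximum is $0$. So condition (ii) of Lemma \ref{lem:criterion} holds if $x$ is small enough. All $\|y_j\|^2$ and $x_j$ are $O(1/M)$, with constants depending only on $m\le\rho(S)$. For large $M$ we therefore have
\[
\frac{(1+x_j)^2}{1-\|y_j\|^2}<1+3x_j+3\|y_j\|^2,
\]
which gives (iii).

Finally we check (i). Steepness and $\ell(\mu)\ge0$ give $\mu/t_1\le M/(M-1)$. Also $\sigma_0t_1^2\le2\int\ell\le\sigma_0\mu^2$. Put $\hat D=D/\sqrt{D^2}$ and $\hat f_i=\sqrt{\sigma_0}f_i$. By \eqref{eq:f},
\[
1-\frac1M\le\hat f_i^{\,2}\le1,\qquad \frac{t_1}{\mu}\le\hat D\cdot\hat f_i\le\frac{\mu}{t_1}.
\]
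Since $D^\perp$ is negative definite, $\hat f_i$ tends to $\hat D$ as $M\to\infty$, uniformly in $\ell$ and in the embedding. The $c_{ji}$ are bounded, so the same holds for $\sqrt{\sigma_0}g_j$. Hence the $g_j$ are ample for large $M$, and Lemma \ref{lem:criterion} applies. If $S$ has no negative curves, its ample cone is the positive cone, and the size of $M$ needed here depends only on $\rho(S)$.
\end{proof}

\begin{lemma}\label{lem:supply}
Let $V\subset\NS(S)$ be a subspace of dimension $m$ containing $D$, and let $M\ge1$. There is an $M$-steep rational profile $\ell$ with $\ell(\mu)=0$, $2\int\ell=D^2$, $V(\ell)\cong V$ and $\max s_i\le2\min s_i$.
\end{lemma}

\begin{proof}
Take a real concave piecewise linear function vanishing at both ends, with $\sigma_0=1$, with $m$ breakpoints and with all $s_i=2M$. Rescale its graph homothetically so that $2\int\ell=D^2$. Definition \ref{def:V} and Lemma \ref{lem:dim} work equally over $\bbR$. By comparing signatures, the resulting space is isometric to $(V\perp\bbQ z)_\bbR$, where $z^2=-1$, by an isometry taking $\mathbf d$ to $D$ and $\mathbf e$ to $z$. The vectors $z,n_1,\dots,n_m$ form a basis.

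Approximate the $n_i$ by rational vectors, orthogonalize these, and rescale them. We obtain pairwise orthogonal rational vectors $n'_i$, as close to the $n_i$ as we wish, with $z\cdot n'_i=-n_i'^2=:s'_i$. Put $t'_i=D\cdot n'_i/s'_i$ and
\[
\ell^*(t)=t-\sum_i s'_i(t-t'_i)_+ ,
\]
and let $\mu'$ be the positive zero of $\ell^*$. The vector $D-tz-\sum(t-t'_i)_+n'_i$ has square $D^2-2\int_0^t\ell^*$. For $t=\mu'$ it is orthogonal to the basis $z,n'_1,\dots,n'_m$, so it vanishes. Hence $2\int_0^{\mu'}\ell^*=D^2$, and $D,z,n'_1,\dots,n'_m$ have the Gram matrix \eqref{eq:gram} of $\ell^*$. So $\ell^*$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Delta$ be a common polygon, with width $\ell$. By Proposition \ref{pro:obstruction}, $V(\ell)$ embeds in both $\NS(S)$ and $\NS(S')$. Its diagonal image in $\NS(S)\perp\NS(S')(-1)$ is totally isotropic. So $\dim V(\ell)\le w$, and $\Delta$ has at most $2w+2$ vertices.

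Conversely, since $D^2=D'^2$,
\[
\NS(S)\perp\NS(S')(-1)\cong\bbH\perp D^\perp\perp D'^\perp(-1).
\]
Hence $D^\perp\perp D'^\perp(-1)$ has a totally isotropic subspace of dimension $w-1$. Both summands are definite, so this subspace is the graph of an isometry between subspaces of $D^\perp$ and $D'^\perp$. Adding $D$ and $D'$, we get isometric subspaces $V\ni D$ and $V'\ni D'$ of dimension $w$.

Choose $M$ large enough for both surfaces in the proof of Theorem \ref{B}, and take $\ell$ as in Lemma \ref{lem:supply}. That proof verifies the hypotheses of Lemma \ref{lem:criterion} on $S$ and on $S'$ with the same $c_{ji}$ and $x_j$, and with $1$ last. Choose $r_0$ large, and then $q$ sufficiently divisible, for both surfaces. Lemma \ref{lem:criterion} gives the same polygon for $D$ and for $D'$, and it has $2w+2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Existence is Theorem \ref{C} for $(S',D')=(S,D)$. If a polygon has $2\rho+2$ vertices, Proposition \ref{pro:obstruction} and Lemma \ref{lem:dim} give $2k+\varepsilon\ge2\rho$ and $k+\varepsilon\le\rho$. So $\varepsilon=0$, $k=\rho$ and $V(\ell)\cong\NS(S)$. The formula is that of Lemma \ref{lem:dim}, and the last assertion follows from Witt's cancellation theorem.
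\end{proof}

\section{Consequences and examples}\label{sec:ex}

The steep profiles of $D$ carry exactly the same information as the number $D^2$ and the quadratic space $\NS(S)$.

\begin{corollary}
Let $(S,D)$ and $(S',D')$ be as in Theorem \ref{C}. The following are equivalent.
\begin{enumerate}
\item $\NS(S)$ embeds isometrically in $\NS(S')$.
\item For large $M$, every $M$-steep rational profile of $D$ is, up to stretching, a profile of $D'$.
\item $D$ and $D'$ share a polygon with $2\rho(S)+2$ vertices.
\end{enumerate}
They hold whenever $\rho(S')\ge\rho(S)+3$.
\end{corollary}

\begin{proof}
By Theorem \ref{B}, (1) implies (2). By Theorem \ref{C} it implies (3), because then $w=\rho(S)$. Each of (2) and (3) yields a profile $\ell$ of $D'$ with $V(\ell)\cong\NS(S)$: use Lemma \ref{lem:supply} and Theorem \ref{B} in the first case, and the proof of Theorem \ref{A} in the second. Then (1) follows from Proposition \ref{pro:obstruction}. The last statement follows from \cite[63:21, 66:3]{OM} as before.
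\end{proof}

For small Picard number the classification can be made complete. The next statement covers all surfaces of Picard number one, and simple abelian surfaces of Picard number two.

\begin{corollary}\label{cor:rho2}
Assume that $\rho(S)\le2$ and that every curve on $S$ is ample. Let $\ell$ be a rational profile with $\ell(0)=0$ and $2\int\ell=D^2$. Some rational stretching of $\ell$ is a profile of $D$ if and only if $V(\ell)$ embeds in $\NS(S)$ and $s_i>\sigma_0$ for all $i$.
\end{corollary}

\begin{proof}
For a profile of $D$, the classes $n_i$ are effective because the coefficients of $N_t$ are convex. So $s_if_i=\pi_*n_i$ is effective and nonzero, hence ample, and $f_i^2>0$ means $s_i>\sigma_0$.

Conversely, if all $s_i>\sigma_0$, then the $f_i$ lie in the positive cone by \eqref{eq:f}, so they are ample. If $m=1$, Lemma \ref{lem:criterion} applies directly. If $m=2$, take $c_{21}$ so small that $g_2$ is ample. Then $\sigma_0\,g_1\cdot g_2=1+c_{21}\eta_1$, and the lemma applies with $2\prec1$, $x_1<c_{21}\eta_1$ and $x_2$ large.
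\end{proof}

\begin{example}
Let $(S,D)$ be a principally polarized abelian surface of Picard number two with real multiplication by $\bbQ(\sqrt d)$, where $d>1$ is squarefree. Then $\NS(S)\cong\langle2,-2d\rangle$. Taking determinants in Theorem \ref{A}, every Newton--Okounkov hexagon of $D$ satisfies
\[
\sigma_0(\sigma_1-\sigma_0)(\sigma_2-\sigma_1)(-\sigma_2)\in d\cdot\bbQ^{*2}.
\]
So each hexagon determines the field. For $\cO(1,1)$ on $\bbP^1\times\bbP^1$, which has the same volume and Picard number, the product is always a square. Here $w=1$: the two surfaces share a quadrilateral, but no pentagon or hexagon.
\end{example}

\begin{example}
An abelian surface contains an elliptic curve, and a projective K3 surface has a genus one fibration, exactly when $\NS$ represents zero. By Theorem \ref{A}, either property can be read off from the slopes of any one polygon with $2\rho+2$ vertices.
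\end{example}

Proposition \ref{pro:obstruction} holds also when $\mu$ is irrational, but our construction does not reach that case. It would require an irrational nef class of square zero, which is a statement of Nagata type.

\begin{question}
Does Theorem \ref{B} remain true for profiles with irrational $\mu$?
\end{question}

\end{document}
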